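\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,slashed,enumerate,hyperref}
\usepackage[margin=2cm]{geometry}
\newcommand{\rd}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Optimal decay for wave equations with time-dependent\\ scale-critical potentials and first-order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

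\begin{abstract}
Van de Moortel showed that energy boundedness and integrated local decay imply the energy decay $u^{-3+O(\sqrt{|\ep|})}$ for wave equations with time-dependent scale-critical terms of small amplitude $\ep$. For potentials, we determine the optimal exponent at every amplitude. The rate is $u^{-2-\sqrt{1-4|\ep|}}$ for $|\ep|\le\frac14$, up to logarithms at the endpoint, and no polynomial rate holds throughout the class for $|\ep|>\frac14$. With first-order terms, we bound every solution by an explicit solution of a constant-coefficient model, with no loss in the exponents and in an optimal range of amplitudes. The point-wise bounds need no assumption on time derivatives of the coefficients and no time-commuted estimate. On Minkowski spacetime, under global amplitude bounds, they are unconditional and attained.
\end{abstract}

\section{Introduction}

The $r^p$ method of Dafermos--Rodnianski \cite{DR} derives decay in time for waves on asymptotically flat spacetimes from two inputs:
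\begin{enumerate}[I.]
\item boundedness of the energy;
\item an integrated local decay estimate.
\end{enumerate}
Van de Moortel \cite{VdM} extended the method to the equations
\begin{equation}\label{wave}
\Box_g\phi=\frac1{r^2}\big(V_0\phi+V_1\rd_u\phi+V_2\,r\rd_v\phi\big),\qquad g=-\Omega^2(u,v)\,du\,dv+r^2(u,v)\,d\sigma_{\mathbb S^2}.
\end{equation}
In his notation $V_0=\ep w_0+W_0$, $V_1=\ep w_1+W_1$ and $V_2=\ep q+Q$. These are functions of $(u,v)$, with $w_i,q$ bounded and $W_i,Q$ tending to zero at infinity. Assuming I and II, he proved that for $|\ep|$ sufficiently small
\begin{equation}\label{old}
E[\phi](u)\ls u^{-3+\eta},\qquad r|\phi|\ls u^{-1+\frac\eta2},
\end{equation}
where the proof gives $\eta=O(\sqrt{|\ep|})$. He also obtained $|\phi|\ls u^{-2+O(\sqrt{|\ep|})}$ under three more hypotheses: versions of I and of II for $(\rd_u+\rd_v)\phi$, and $|\rd_uV_i|\ls r^{-1}$.

In this paper we remove these three hypotheses, replace smallness by a sharp threshold, and find the optimal exponents.

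Let $\rho=v-u$ and fix $R_0\ge1$. All functions are smooth and real-valued. The following bounds concern the region $\{u\ge1,\ \rho\ge R_0\}$, and $o(\cdot)$ refers to $\rho\to\infty$, uniformly in $u$. We assume
\begin{equation}\label{H0}
\begin{gathered}
r\approx\rho,\qquad |1+\rd_ur|,\ |1-\rd_vr|,\ |\Omega^2-4|,\ r|\rd_v\Omega^2|\ls r^{-1},\\
|\rd_v^2r|,\ |\rd_u\rd_vr|\ls r^{-2},\qquad \rd_u\rd_v^2r=o(r^{-2}),
\end{gathered}
\end{equation}
\begin{equation}\label{H1}
|V_0|,\ |V_1|,\ |V_2|,\ r|\rd_vV_0|,\ r|\rd_vV_1|\ls1,\qquad r\rd_vV_2=o(1).
\end{equation}
The amplitude is measured by two constants $A>0$ and $\kappa\ge0$ such that, for some $\delta_0\in(0,1)$,
\begin{equation}\label{H2}
|V_0-V_2|\le A+O(r^{-\delta_0}),\qquad |V_2|\le\kappa+O(r^{-\delta_0}),\qquad\text{and, if }\kappa>0,\quad r|\rd_vV_0|\le A+o(1).
\end{equation}
The combination $V_0-V_2$ is the potential in the equation for $r\phi$. The size of $V_1$ is unrestricted. For $\kappa+2\sqrt A\le1$ we set
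\begin{equation}\label{exponents}
\beta=\frac{1-\kappa+\sqrt{(1-\kappa)^2-4A}}2,\qquad \mu=\beta+\kappa,\qquad
\cE(u)=\begin{cases}u^{-1-2\mu}&\text{if }\beta>\frac12,\\ u^{-1-2\mu}\log(1+u)&\text{if }\beta=\frac12,\\ u^{-2\beta-2\mu}&\text{if }\beta<\frac12.\end{cases}
\end{equation}

We use the $V$-shaped foliation $\Sigma_u$ of \cite{VdM}, with outgoing part $C_u$. The energy $E$, the $r^s$-weighted energy $\tilde E_s$ and the local energy $L_R$ are defined in Section~\ref{prelim}. Conditions I and II take the following form. There is an integer $k\ge0$ such that, for all $R\ge R_0$, all $u_1\ge1$, and all solutions in the future of $\Sigma_{u_1}$ with $r\phi$ bounded on $C_{u_1}$,
\begin{equation}\label{BB}
\sup_{u\ge u_1}E[\phi](u)+\int_{u_1}^\infty L_R[\phi](u)\,du\le C_R\sum_{|\alpha|\le k}\tilde E_s[\sn^\alpha\phi](u_1).
\end{equation}
The setting of \cite{VdM} is $s=0$, and the assumption becomes weaker as $s$ increases. The data are measured by
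\[
\cD_N^2=\sum_{|\alpha|\le N}\tilde E_{2+\mu}[\sn^\alpha\phi](1)+\sum_{|\alpha|\le N-1}\int_{C_1}r^{4+\mu}|\rd_v^2\sn^\alpha(r\phi)|^2\,dv\,d\omega .
\]

\begin{thm}\label{main}
Assume \eqref{H0}, \eqref{H1} and \eqref{H2} with $\kappa+2\sqrt A<1$, and assume \eqref{BB} with $s=1+\kappa$. Then there is $N$ such that every solution of \eqref{wave} with $\cD_N<\infty$ satisfies, for $u\ge1$ and $\rho\ge R_0$,
\begin{align}
E[\phi](u)&\ls\cD_N^2\,\cE(u),\label{energy}\\
r|\phi|(u,v,\omega)&\ls\cD_N\Big(\frac rv\Big)^{\beta}u^{-\mu}.\label{pointwise}
\end{align}
The limit $\psi_{\mathcal I}=\lim_{v\to\infty}r\phi$ exists, and in particular
\[
|\psi_{\mathcal I}|\ls\cD_N\,u^{-\mu},\qquad|\phi|\ls\cD_N\,u^{-1-\sqrt{(1-\kappa)^2-4A}}.
\]
If $k=0$, one can take $N=1$ in \eqref{energy} and $N=2$ in \eqref{pointwise}.

In the borderline case $\kappa=0$, $A=\frac14$, the same estimates hold with $\cD_N\log^{3/2}(1+u)$ in place of $\cD_N$, provided \eqref{BB} holds with $s=0$.
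\end{thm}

For $q=0$ this leads to the best exponent in \eqref{old}, for every $\ep$. Define
\[
\eta_*(\ep)=1-\sqrt{1-4|\ep|}\quad\text{if }|\ep|\le\tfrac14,\qquad\qquad\eta_*(\ep)=3\quad\text{if }|\ep|>\tfrac14 .
\]

\begin{thm}\label{potential}
Let $\ep\ne0$.
\begin{enumerate}[(i)]
\item Assume \eqref{H0}, \eqref{H1}, and \eqref{BB} with $s=0$. Let $V_2=O(r^{-1})$ and $V_0=\ep w_0+W_0$, with $|w_0|\le1$ and $W_0=o(1)$. If $|\ep|<\frac14$, then \eqref{old} and $|\phi|\ls u^{-2+\eta}$ hold for all $\eta>\eta_*(\ep)$, for data as in Theorem~\ref{main}. If $W_0=O(r^{-\delta_0})$, they also hold for $|\ep|<\frac14$, $\eta=\eta_*(\ep)$, and for $|\ep|=\frac14$, $\eta>1$.
\item Let $0<\eta<\eta_*(\ep)$. There is $w_0$ with $|w_0|,\ r|\rd_vw_0|\le1$ and $r|\rd_uw_0|\ls1$ such that the equation $\Box\phi=\ep w_0r^{-2}\phi$ on Minkowski spacetime has the following properties. It satisfies the boundedness and integrated decay hypotheses of \cite{VdM}, as well as \eqref{BB} with $s=k=0$. It has a smooth spherically symmetric solution, with $\rd_v(r\phi)$ compactly supported on $C_1$, for which
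\[
E[\phi](u)\gtrsim u^{-3+\eta},\qquad\psi_{\mathcal I}(u)=u^{-1+\frac\eta2}.
\]
\end{enumerate}
\end{thm}

Thus the optimal rate jumps at the Hardy constant $\frac14$. Above it, I and II are compatible with a growing radiation field.

\subsection{The $r^p$ method at critical scaling}

For the potential $-Ar^{-2}$, the multiplier $r^p\rd_v$ and Hardy's inequality give a hierarchy in the range $|p-1|<\sqrt{1-4A}$; see Gajic \cite{Gaj}. The resulting energy decay is one power of $u$ short of the true rate. In \cite{Gaj} the sharp rate is recovered from time integrals of the solution, using stationarity. In \cite{VdM}, which builds on \cite{VdM22}, a Gr\"onwall argument extends the hierarchy to $p<3-O(\sqrt{|\ep|})$. In both works the decay at bounded $r$ comes from the faster decay of time derivatives. No such gain is to be expected when the coefficients oscillate in $u$.

\subsection{Our strategy}

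For the spherical average we use a comparison principle for $|\rd_v(r\phi)|$ at large $r$. The profile in \eqref{pointwise} solves the extremal constant-coefficient equation, and its time translates bound the response to sources at bounded $r$. Positivity arguments for three-dimensional waves go back to John \cite{John}; see also \cite{Szpak,MTT}.

For higher spherical harmonics we use the commuted variable $\rho^2\rd_v(r\phi)$ of Angelopoulos--Aretakis--Gajic \cite{AAG}. Under \eqref{H1} its equation has a source of size $r^{-1}$, which limits the weights to $r^p$ with $p<1$. We construct a multiplier with weights in both $u$ and $\rho$ that is coercive in the whole range $\kappa+2\sqrt A<1$. As in \cite{VdM}, the ingoing derivative is controlled by integrating the equation in $v$.

The region of bounded $r$ enters only through \eqref{BB}, which we apply to truncated data on time intervals of a large fixed length $T$. This yields a convolution inequality for the local energy, with a kernel whose mass is a negative power of $T$. The idea is in the spirit of the iterations of Morawetz \cite{Mor66} and Datko \cite{Datko}. It replaces commutation with time derivatives.

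\subsection{Examples and comments on the assumptions}

\subsubsection{Metric and coefficients}

The Minkowski and Reissner--Nordstr\"om metrics satisfy \eqref{H0}. The conditions $r\approx\rho$ and $\rd_u\rd_v^2r=o(r^{-2})$, and the bound on $\rd_vV_1$, are not listed in \cite[Theorem 1.1]{VdM}. They are used in \cite[Section 2]{VdM}, so we make them explicit.

For the coefficients of \cite{VdM}, \eqref{H2} holds for any
\[
A>|\ep|\sup\max\big(|w_0-q|,\ r|\rd_vw_0|\big),\qquad\kappa>|\ep|\sup|q|.
\]
All losses $O(\sqrt{|\ep|})$ therefore become $O(|\ep|)$. If $q=0$, the assumptions of \cite{VdM} give $V_2=Q=O(r^{-1})$, as required in Theorem~\ref{potential}. The example $w_0=\sin(u+\log r)$ of \cite{VdM} is excluded there from the improved point-wise estimate. Under \eqref{BB} it now satisfies $|\phi|\ls u^{-1-\sqrt{1-4|\ep|}}$ for $0<|\ep|<\frac14$.

\subsubsection{Integrated local decay and initial data}

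The integer $k$ allows for the derivative loss caused by trapping. The integrated estimate assumed in \cite{VdM} gives \eqref{BB} with $s=0$ and $k=1$, by applying it also to $\sn\phi$. It gives $k=0$ if, as is customary, its left-hand side includes angular derivatives.

Since $\mu<1$, the $r$-weights in $\cD_N$ are among those required in \cite{VdM}. For $k=0$, the norm $\cD_2$ contains one angular derivative of $\rd_v^2(r\phi)$, which the statement in \cite{VdM} does not. For $k\ge1$ we do not count angular derivatives.

\subsection{Previous works and sharpness of the decay}

For the exact inverse-square potential, the tail $(r/uv)^\beta$ is obtained in \cite{BGM,GV}. Stationary, asymptotically inverse-square potentials are treated in \cite{Gaj,Hintz}. Hintz \cite{Hintz} also allows operators that settle down to a stationary one, and indicates that small non-decaying terms can be added. More recently, Gajic \cite{Gaj26} derived tails for charged fields on Reissner--Nordstr\"om without smallness of the charge. Gautam \cite{Gau} treated stationary spacetimes of two space dimensions, where the constant $\frac14$ appears. These works give precise asymptotics for a fixed stationary model. We prove only upper bounds, but for coefficients that need not approach any model. The closest earlier result we know is \cite{VdM}.

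The next statement shows that the exponents and the threshold of Theorem~\ref{main} are optimal also when $\kappa>0$.

\begin{thm}\label{mink}
Let $A>0$ and $0\le\kappa<1$. On Minkowski spacetime, consider the equations \eqref{wave} satisfying \eqref{H1} and \eqref{H2} for which $V_1=0$, the coefficients vanish in $\{r\le1\}$, and $|V_0-V_2|\le A$, $|V_2|\le\kappa$ everywhere.
\begin{enumerate}[(i)]
\item If $\kappa+2\sqrt A<1$, they all satisfy \eqref{BB} with $s=1+\kappa$ and $k=0$. Hence \eqref{energy} and \eqref{pointwise} hold unconditionally.
\item If $\kappa+2\sqrt A<1$, one of them has a solution, with $\rd_v(r\phi)$ compactly supported on $C_1$, for which the reverse inequalities in \eqref{energy} and \eqref{pointwise} hold for large $u$ and $r$.
\item If $\kappa+2\sqrt A>1$, one of them has an exponentially growing solution with such data.
\end{enumerate}
\end{thm}

Under the stronger hypothesis $s=0$, we prove optimality only for the two estimates \eqref{old} with $q=0$. We also do not know whether the last condition in \eqref{H2} can be dropped. It is not used for the spherical average.

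\section{Preliminary}\label{prelim}

Let $\psi=r\phi$, and let $\sn^\alpha$ denote products of rotation vector fields. We set $\Sigma_u=C_u\cup\underline C_u$, where $C_u=\{u'=u,\ \rho\ge R_0\}$ and $\underline C_u=\{v=u+R_0,\ u'\ge u\}$. The cone $\underline C_u$ ends at a regular center or at a horizon, and $r$ is bounded in $\{\rho\le R_0\}$. As in \cite{VdM}, the characteristic initial value problem is taken to be well posed, with the usual domain of dependence. Define
\begin{align*}
E[\phi](u)&=\int_{\underline C_u}\big(r^2|\rd_u\phi|^2+|\sn\phi|^2\big)du'd\omega+\int_{C_u}\big(r^2|\rd_v\phi|^2+|\sn\phi|^2\big)dv\,d\omega,\\
\tilde E_s[\phi](u)&=E[\phi](u)+\int_{C_u}r^s|\rd_v\psi|^2dv\,d\omega,\\
L_R[\phi](u)&=E^{\le R}[\phi](u)+\int_{C_u\cap\{\rho\le R\}}\big(|\phi|^2+|\rd_u\phi|^2\big)dv\,d\omega,
\end{align*}
where $E^{\le R}$ is the part of $E$ in $\{\rho\le R\}$. If $\psi$ is bounded on $C_u$, Hardy's inequality gives $\int_{C_u}(\phi^2+|\rd_v\psi|^2)\ls E[\phi](u)$, so $\tilde E_0\approx E$. We also use Hardy's inequality in the form
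\begin{equation}\label{hardy}
\int_{u+R}^{v}\rho^{-2}\psi^2\,dv'\ls\psi^2(u,u+R)+\int_{u+R}^{v}|\rd_v\psi|^2\,dv'.
\end{equation}

From now on $\phi$ and $\psi$ denote the coefficients of a single spherical harmonic of degree $\ell$. We write
\[
\Lambda=\ell(\ell+1),\qquad\Gamma=(1+\Lambda)^k,\qquad X=\rd_v\psi,\qquad D^2=\tilde E_{2+\mu}[\phi](1)+\frac1{1+\Lambda}\int_{C_1}r^{4+\mu}|\rd_vX|^2 .
\]
Thus $\cD_N^2\approx\sum(1+\Lambda)^ND^2$ for $N\ge1$, the sum being over all harmonics. Equation \eqref{wave} becomes
\begin{equation}\label{psi}
\rho^2\rd_uX=(a-\Lambda h)\psi+b\,\rd_u\psi+c\,\rho X,
\end{equation}
where
\[
h=\frac{\Omega^2\rho^2}{4r^2},\qquad a=h\Big(V_2\rd_vr-V_0+V_1\frac{\rd_ur}r\Big)+\frac{\rho^2\rd_u\rd_vr}r,\qquad b=-hV_1,\qquad c=-\frac{hr}\rho V_2 .
\]
A dot denotes $\rho\rd_v$. By \eqref{H0}, $r=\rho+O(\log(1+\rho))$. Hence
\begin{equation}\label{coef}
\begin{gathered}
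|h-1|+|\dot h|\ls\rho^{-\delta_0},\qquad|a|\le A+C\rho^{-\delta_0},\qquad|c|\le\kappa+C\rho^{-\delta_0},\\
|b|+|\dot b|\ls1,\qquad\dot c=o(1),\qquad|\dot a|\le B+o(1).
\end{gathered}
\end{equation}
Here $B=A$ if $\kappa>0$, and $B$ is some finite constant if $\kappa=0$.

Set $\theta=1-\mu$ and $\gamma=\beta+\mu$. Then
\begin{equation}\label{roots}
\theta+\beta=1-\kappa,\qquad\theta\beta=A,\qquad0<\theta\le\beta<1,\qquad\gamma=1+\beta-\theta\in[1,2).
\end{equation}
We have $\theta<\beta$ and $\gamma>1$ except in the borderline case, where $\theta=\beta=\frac12$. Finally, let
\[
n=\frac{u\rho}v\approx\min(u,\rho),\qquad\Phi=\Big(\frac\rho v\Big)^\beta u^{-\mu}=n^\beta u^{-\gamma}.
\]
Note that $n\le\min(u,\rho)$, and that $n\ge\frac12$ when $u,\rho\ge1$.

We call a harmonic \emph{low} if $\ell=0$, or if $\kappa=0$ and $\Lambda<\Lambda_0$, where $\Lambda_0\geq 2$ comes from Lemma~\ref{form}. The others are \emph{high}. There are finitely many low harmonics, and they satisfy $\kappa\Lambda=0$. The radius $R\ge R_0+1$ will be fixed large in Section~\ref{exterior}, and we write
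\[
e(u)=L_R[\phi](u)^{1/2}.
\]
Implicit constants do not depend on the harmonic, or on the parameter $T\ge R$ introduced below.

\section{Estimates in the region of large $r$}\label{exterior}

\subsection{A comparison principle}

Let $\cL=\rho^2\rd_u\rd_v-\kappa\rho\rd_v-A$ and $\Phi_{z,\sigma}=(\rho/v)^zu^{-\sigma}$. Direct computation gives
\begin{equation}\label{family}
\rd_v\Phi_{z,\sigma}=z\rho^{z-1}v^{-z-1}u^{1-\sigma},\qquad
\cL\Phi_{z,\sigma}=\Big[(z-\theta)(\beta-z)\frac uv+\big(z(1-\sigma)-A\big)\frac\rho v\Big]\Phi_{z,\sigma}.
\end{equation}
In particular $\cL\Phi=0$. Moreover $\rd_v\Phi_{z,\sigma}$ is nondecreasing in $u$ when $0<z\le1$ and $\sigma\le1$.

Fix $0<\delta<\min(\delta_0,\theta/2)$, with $\delta<\beta-\theta$ if $\theta<\beta$. In the case $\theta<\beta$, set
\[
\Phi^\sharp=\varepsilon\Phi_{\beta-\delta,\mu+\delta}-\Phi_{\beta,\mu+\delta}=(\varepsilon n^{-\delta}-u^{-\delta})\Phi .
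\]
Let $c_1=\delta(\beta-\theta-\delta)>0$ and $c_2=A-(\beta-\delta)(\theta-\delta)$. Since $\frac uv+\frac\rho v=1$, we can fix $\varepsilon>0$ so small that
\begin{equation}\label{strict}
\cL\Phi^\sharp=\Big[\beta\delta\Big(\frac\rho v\Big)^{1+\delta}+\varepsilon\Big(c_1\frac uv-c_2\frac\rho v\Big)\Big]n^{-\delta}\Phi\gtrsim n^{-\delta}\Phi .
\end{equation}

Given a constant $C_*$, define the positivity-preserving operator
\[
\cM\cN(u,v)=(\kappa+C_*\rho^{-\delta_0})\rho\,\cN+(A+C_*\rho^{-\delta_0})\int_u^v\cN(u,v')\,dv'+C_*\int_u^v\frac{\cN(u,v')}{\max(v'-u,R)}\,dv'.
\]

\begin{lemma}\label{comparison}
Let $R$ be large in terms of $C_*$. Let $\cN\ge0$ be locally bounded on $\{1\le u\le v\}$ and absolutely continuous in $u$. Suppose that, for some locally bounded $G\ge0$,
\[
\rd_u\cN\le\one_{\rho\ge R}\,\rho^{-2}\big(\cM\cN+G(u)\big),\qquad\cN(1,v)\le Dv^{-1-\mu-\delta}.
\]
Then, for $\rho\ge R$,
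\[
\cN(u,v)\ls\rho^{\beta-1}\Big(Dv^{-\gamma}+\int_1^u(v-u')^{-\gamma}G(u')\,du'\Big).
\]
\end{lemma}

\begin{proof}
We first construct $K\ge\frac12\rd_v\Phi$, nondecreasing in $u$, such that
\begin{equation}\label{K}
K\ls\rho^{\beta-1}v^{-\gamma}\quad\text{and}\quad\rho^2\rd_uK-\cM K\gtrsim n^{-\delta}\Phi\qquad\text{for }\rho\ge R.
\end{equation}
Let $\cM_0$ be the operator $\cM$ with $C_*=0$. If $\theta<\beta$, take $K=\rd_v(2\Phi+\Phi^\sharp)$, that is,
\[
K=(2-u^{-\delta})\rd_v\Phi+\varepsilon\rd_v\Phi_{\beta-\delta,\mu+\delta}.
\]
It is nondecreasing in $u$, and $\rho^2\rd_uK-\cM_0K=\cL\Phi^\sharp\gtrsim n^{-\delta}\Phi$.

In the borderline case let $\Phi^\flat=\Phi_{\beta-\delta,\mu+\delta}=n^{-\delta}\Phi$. By \eqref{family}, $-\cL\Phi^\flat\ge\delta^2\Phi^\flat$. Take
\[
K=\big[1-\varepsilon(1-2\delta)\max(n,n_0)^{-\delta}\big]\rd_v\Phi .
\]
Where $n\ge n_0$, we have $K=\rd_v(\Phi-\varepsilon\Phi^\flat)$ and $\int_u^vK\le\Phi-\varepsilon\Phi^\flat+\varepsilon(n_0/n)^{\beta-\delta}\Phi^\flat$. For $n_0$ small, this gives $\rho^2\rd_uK-\cM_0K\ge\frac12\varepsilon\delta^2\Phi^\flat$ when $\rho\ge1$. Since $\rd_u\rd_v\Phi^\flat\ls n^{-\delta}\rd_u\rd_v\Phi$, we can then fix $\varepsilon$ so small that $K\ge\frac12\rd_v\Phi$ and $\rd_uK\ge0$.

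In both cases $K\ls(1+n^{-\delta})\rd_v\Phi$. This gives the first bound in \eqref{K}. For $\rho\ge R$ it also gives
\[
(\cM-\cM_0)K\ls C_*\big(\rho^{-\delta_0}\Phi+R^{\beta-1}u^{-\gamma}\big)\ls C_*\big(R^{\delta-\delta_0}+R^{\beta-1}\big)n^{-\delta}\Phi,
\]
with constants independent of $R$. So \eqref{K} holds for large $R$.

Next let $K_0=\rho^{\beta-1}v^{-\gamma-\delta}$. Then $K_0(1,v)\ge v^{-1-\mu-\delta}$ and $\rho\rd_uK_0=(\kappa+\theta)K_0$. Also $\int_u^vK_0\ls u^{-\delta}\Phi\le n^{-\delta}\Phi$. Thus $\rho^2\rd_uK_0-\cM K_0\ge-Cn^{-\delta}\Phi$ for $\rho\ge R$. Set
\[
\overline\cN=DK_0+C'DK+C'\int_1^uK(u-u'+1,\,v-u'+1)\,G(u')\,du'.
\]
The operator $\cM$ commutes with time translations, and $K(1,1+\rho)\gtrsim\rho^{-2}$ for $\rho\ge1$. For large $C'$ we therefore have
\[
\rd_u\overline\cN\ge\one_{\rho\ge R}\,\rho^{-2}(\cM\overline\cN+G),\qquad\overline\cN(1,\cdot)\ge\cN(1,\cdot).
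\]
The function $\Delta=(\cN-\overline\cN)_+$ is locally bounded and vanishes at $u=1$. It satisfies $\rd_u\Delta(u,v)\le C\sup_{v'\le v}\Delta(u,v')$, so it vanishes by Gr\"onwall's inequality. The first bound in \eqref{K} concludes the proof.
\end{proof}

\subsection{Point-wise estimates for low spherical harmonics}

\begin{prop}\label{low}
If $R$ is large, every low harmonic satisfies, for $\rho\ge R$,
\begin{equation}\label{Xlow}
|X|(u,v)\ls\rho^{\beta-1}\Big(Dv^{-\gamma}+\int_1^u(v-u')^{-\gamma}e(u')\,du'\Big).
\end{equation}
\end{prop}

\begin{proof}
In this proof $C$ is independent of $R$, while $C_R$ may depend on it. Let $\hat\psi=\chi(\rho)\psi$, where $\chi=0$ for $\rho\le R-1$ and $\chi=1$ for $\rho\ge R$. Let $H=\rd_u\rd_v\hat\psi+\Lambda\rho^{-2}\hat\psi$.

Projecting Kirchhoff's formula onto the harmonic shows that the forward kernel of $\rd_u\rd_v+\Lambda\rho^{-2}$ is
\[
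\one_{u'\le u\le v'\le v}\;P_\ell\Big(1-\frac{2(u-u')(v-v')}{(v-u)(v'-u')}\Big).
\]
The argument of the Legendre polynomial $P_\ell$ lies in $[-1,1]$, so the kernel is bounded by $1$ in absolute value. Applying it to $\one_{u\ge1}\hat\psi$ gives
\begin{equation}\label{kirchhoff}
|\hat\psi|(u,v)\le\int_u^v\Big(|\rd_v\hat\psi|(1,v')+\int_1^u|H|(u',v')\,du'\Big)dv'.
\end{equation}
By \eqref{psi} and \eqref{coef}, $\int_{C_u\cap\{\rho\le R\}}|H|\le C_Re(u)$. For $\rho\ge R$,
\[
|H|\le\overline H:=\rho^{-2}\big[(A+C\rho^{-\delta_0})|\psi|+(\kappa+C\rho^{-\delta_0})\rho|X|+C|\rd_u\psi|\big].
\]
Define
\[
\cN(u,v)=\one_{v\ge1+R}|X|(1,v)+\int_1^u\one_{v-u'\ge R}\,\overline H(u',v)\,du',\qquad
G_0(u)=e(u)+\int_{\max(1,u-R)}^ue+D\one_{u\le1+R}.
\]
For $\rho\ge R$, \eqref{kirchhoff} and the identity $\rd_uX=H-\Lambda\rho^{-2}\psi$ give
\[
|\psi|\le\int_u^v\cN\,dv'+C_RG_0,\qquad|X|\le(1+\Lambda/A)\,\cN .
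\]
Now regard \eqref{psi} as an ordinary differential equation in $v$ for $\rd_u\psi$. Its coefficient $b\rho^{-2}$ is integrable. Averaging the starting point over $R-1\le\rho\le R$, we obtain
\[
|\rd_u\psi|\le C_Re(u)+C\int_{u+R}^v\Big(\frac{|\psi|}{\rho^2}+\frac{|X|}\rho\Big)dv'\le C_RG_0+C\int_u^v\frac{\cN(u,v')}{\max(v'-u,R)}\,dv'.
\]
Since $\kappa\Lambda=0$, these three bounds imply $\rho^2\overline H\le\cM\cN+C_RG_0$, with $C_*$ independent of $R$.

The one-dimensional Sobolev inequality gives $|X|(1,v)\ls Dv^{-(3+\mu)/2}=Dv^{-1-\mu-\theta/2}$. So Lemma~\ref{comparison} applies with $G=C_RG_0$. It yields \eqref{Xlow}, because $v-u'\ge R$ and a shift of $u'$ to the past by at most $R$ changes $(v-u')^{-\gamma}$ by a bounded factor.
\end{proof}

\subsection{A weighted multiplier for high spherical harmonics}

Let $m=1+2\beta$ and $\lambda=\beta/2$. The constants $m_0\in(0,1-\kappa)$ and $J\ge1$ are fixed below. For $T\ge R$, set
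\[
\bar u=u+JT,\qquad y=\frac\rho{\rho+\lambda\bar u},\qquad x=1-y,
\]
\[
f=\bar u^{-\theta}(\rho+\lambda\bar u)^{m+\mu}\rho^{-m_0}\max(1,\rho/T)^{m_0-m},\qquad F=xf .
\]
Write $m'=m_0$ where $\rho<T$, and $m'=m$ where $\rho>T$. Then
\begin{equation}\label{p12}
p_1:=-\rho\rd_u\log f=-m'+(m+\mu)(1-\lambda)y+\theta\lambda\frac yx,\qquad p_2:=\rho\rd_v\log f=-m'+(m+\mu)y .
\end{equation}
The bulk term of our estimate is governed by the expression
\[
\cQ=(p_1+2z)Y^2-2(z+A)|YZ|+\Lambda(2-p_2)Z^2-2B|\psi Y|+\zeta x\big[(y-p_2)\psi^2-2|\psi Z|\big].
\]

\begin{lemma}\label{form}
There are positive constants $\zeta,y_0,c_0,\Lambda_0$, and $m_0\in(0,1-\kappa)$, with the following property. For every high harmonic, all real $Y,Z,\psi$, and $|z-2|\le\kappa$,
\[
\cQ\ge c_0\big(x^{-1}Y^2+\Lambda Z^2+x\psi^2\big)
\]
whenever $m'=m$ and $0\le y<1$, or $m'=m_0$ and $0\le y\le y_0$.
\end{lemma}

\begin{proof}
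Let $\xi=x\psi$. If $m'=m$, then $y-p_2=mx+\theta y$. Hence, if $m'=m$ or $y=0$,
\[
\cQ=\cQ_1+y\cQ_2+(\Lambda-2)(2-p_2)Z^2,\qquad2-p_2\ge1,
\]
where
\begin{align*}
\cQ_1&=\big[2z-m'+(m+\mu)(1-\lambda)y\big]Y^2+2(2-p_2)Z^2+m'\zeta\xi^2-2(z+A)|YZ|-2B|\xi Y|-2\zeta|\xi Z|,\\
\cQ_2&=\theta\lambda x^{-1}Y^2-2B|\psi Y|+\zeta\theta x\psi^2 .
\end{align*}
If $\zeta\lambda\theta^2>B^2$, then $\cQ_2\gtrsim x^{-1}Y^2+x\psi^2$. Note that $1+y/x=1/x$ and $x^2+xy=x$. It therefore suffices to find such a $\zeta$ for which
\[
\cQ_1+(\Lambda-2)Z^2\gtrsim Y^2+\Lambda Z^2+\xi^2
\]
both for $m'=m$, $y\in[0,1]$, and for $m'=m_0$, $y=0$. The case $m'=m_0$, $y\le y_0$ then follows by continuity.

If $\kappa=0$, the coefficient of $Y^2$ in $\cQ_1$ is at least $1$. We take $m_0=\frac12$, then $\zeta$ large, and then $\Lambda_0$ large.

Let $\kappa>0$. Then $B=A=\theta\beta$, and the condition on $\zeta$ reads $\zeta>2\beta$. We show that, for $\zeta=2\beta$, the form $\cQ_1$ is positive definite at the three points
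\[
(m',y)=(m,0),\quad(m,1),\quad(1-\kappa,0).
\]
This is enough. Indeed $\cQ_1$ is affine in $y$, and by compactness we may then take $\zeta$ slightly above $2\beta$ and $m_0$ slightly below $1-\kappa$.

Minimizing $\cQ_1$ in $\xi$ leaves $\alpha_1Y^2+\alpha_2Z^2-2\alpha_3|YZ|$, where
\[
\alpha_1=2z-m'+(m+\mu)(1-\lambda)y-\frac{A\theta}{2m'},\qquad\alpha_2=2(2-p_2)-\frac{2\beta}{m'},\qquad\alpha_3=z+A+\frac A{m'}.
\]
We check that $\alpha_1,\alpha_2>0$ and $\alpha_1\alpha_2>\alpha_3^2$, using
\[
A<\theta<\beta<1,\qquad1+\theta+\beta\le z\le3-\theta-\beta .
\]

\emph{The point $(m,0)$.} Since $m\le\frac32(1+\beta)\le\frac32(z-\theta)$, we have $\alpha_1\ge\frac12(z+2\theta)$. Also $\alpha_2>6$ and $\alpha_3\le z+2\theta<3$. So $\alpha_1\alpha_2>3\alpha_3>\alpha_3^2$.

\emph{The point $(m,1)$.} Here $\alpha_1=2z+\kappa-\beta^2+\frac A2-\frac{A\theta}{2m}$, and $\beta^2\le(1-\kappa)^2-2A$. With $d=z-2\in[-\kappa,\kappa]$,
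\[
\alpha_1-\tfrac34z^2-2A\ge3\kappa-\kappa^2-d-\tfrac34d^2\ge2\kappa-\tfrac74\kappa^2\ge0 .
\]
Moreover $\alpha_2=2+2\theta-\frac{2\beta}{1+2\beta}>\frac43+2A$. By the Cauchy--Schwarz inequality,
\[
\alpha_1\alpha_2>\big(\tfrac34z^2+2A\big)\big(\tfrac43+2A\big)\ge(z+2A)^2\ge\alpha_3^2 .
\]

\emph{The point $(1-\kappa,0)$.} Here $m'=\theta+\beta$. We have $\alpha_1\ge2z-\frac32m'$, $\alpha_2\ge2+2m'$, and $\alpha_3\le z+2\theta\le z+m'\le3$. Since $z\ge1+m'$,
\[
\alpha_1\alpha_2-3(z+m')\ge z(1+4m')-3m'(1+m')-3m'\ge(1+m')^2-3m'>0 .\qedhere
\]
\end{proof}

We fix $J\ge\max(1,(\lambda y_0)^{-1})$, so that $y\le y_0$ for $\rho\le T$. Decreasing $y_0$ if necessary, we have $-\rho\rd_v\log F=y-p_2\gtrsim1$ everywhere. Since $m+\mu-\theta=2\gamma$, we also have
\begin{equation}\label{sizef}
f\approx F\approx\bar u^{2\gamma}\rho^{-m_0}\quad\text{for }\rho\le6T,\qquad\qquad\rho^2F\gtrsim u^\mu v^{\mu+2\beta}\rho^{1-2\beta}\quad\text{for }\rho\ge1.
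\end{equation}

\begin{prop}\label{high}
If $R$ is large, every high harmonic satisfies, for all $T\ge R$ and $U\ge1$,
\begin{equation}\label{Xhigh}
\int_{C_U\cap\{\rho\ge R\}}\rho^2FX^2\,dv+\int_1^U\!\!\int_{\rho\ge R}\Big(\rho fX^2+\frac{\Lambda F}\rho\psi^2\Big)dv\,du\ls T^CD^2+\int_1^U\bar u^{2\gamma}e^2\,du .
\end{equation}
\end{prop}

\begin{proof}
Set $Z=\rho X$, $Y=\rd_v(\rho^2X)$ and $z=2-c$. Then $\dot\psi=Z$ and $\dot Z=Y-Z$. Equation \eqref{psi} reads $\rd_u(\rho^2X)=-zZ+(a-\Lambda h)\psi+b\rd_u\psi$. Applying $\rho\rd_v$ gives
\begin{equation}\label{Yeq}
\rho\rd_uY+zY-(z+a+\dot c)Z+\Lambda hZ-\dot a\psi=\mathrm{Err}:=-\Lambda\dot h\psi+\dot b\,\rd_u\psi+b\rho\rd_uX .
\end{equation}
By \eqref{psi} and \eqref{coef},
\begin{equation}\label{Xu}
\rho|\rd_uX|\ls\rho^{-1}\big(\Lambda|\psi|+|Z|+|\rd_u\psi|\big),\qquad\mathrm{Err}^2\le C|\rd_u\psi|^2+o(1)(\Lambda^2\psi^2+Z^2).
\end{equation}
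We derive three differential inequalities, valid for large $\rho$, with a small constant $c_3>0$.

First, multiply \eqref{Yeq} by $2fY/\rho$. We use
\[
2fY\rd_uY=\rd_u(fY^2)+\frac f\rho p_1Y^2,\qquad\frac{2hf}\rho YZ=\rd_v(hfZ^2)+\frac f\rho\big[(2-p_2)h-\dot h\big]Z^2,
\]
and we add $\zeta$ times the identity $\rd_v(F\psi^2)+\frac F\rho[(y-p_2)\psi^2-2\psi Z]=0$. The resulting bulk term is at least
\[
\frac f\rho\Big[\cQ-o(1)\big(x^{-1}Y^2+\Lambda Z^2+x\psi^2\big)\Big],
\]
with $\cQ$ evaluated at the point of $[2-\kappa,2+\kappa]$ closest to $z$. Apply Lemma~\ref{form} and the bound $2|Y\,\mathrm{Err}|\le\frac{c_0}2x^{-1}Y^2+Cx\,\mathrm{Err}^2$. This gives
\begin{equation}\label{I1}
\rd_u(fY^2)+\rd_v\big(\Lambda hfZ^2+\zeta F\psi^2\big)+c_3\frac{\Lambda f}\rho Z^2\le\frac F\rho\big(C|\rd_u\psi|^2+o(1)\Lambda^2\psi^2\big).
\end{equation}

Second, multiply \eqref{psi} by $2FX$. We have $|\rd_u(\rho^2F)|\ls\rho f$. We write
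\begin{align*}
2hFX\psi&=\rd_v(hF\psi^2)-\rd_v(hF)\psi^2,\\
bFX\rd_u\psi&=\rd_v(bF\psi\rd_u\psi)-\rd_v(bF)\psi\rd_u\psi-bF\psi\rd_uX .
\end{align*}
Then \eqref{Xu} and Young's inequality give
\begin{equation}\label{I2}
\rd_u(FZ^2)+\rd_v\big(\Lambda hF\psi^2-2bF\psi\rd_u\psi\big)+c_3\frac{\Lambda F}\rho\psi^2\le\frac C\rho\Big(fZ^2+\frac F\Lambda|\rd_u\psi|^2\Big).
\end{equation}

Third, \eqref{Xu} directly implies
\begin{equation}\label{I3}
\rd_v\big(F|\rd_u\psi|^2\big)+c_3\frac F\rho|\rd_u\psi|^2\le o(1)\frac F\rho\big(\Lambda^2\psi^2+Z^2\big).
\end{equation}

Form the sum $\eqref{I1}+\varepsilon'\Lambda\,\eqref{I2}+C'\eqref{I3}$. Choose $\varepsilon'$ small, then $C'$ large, and then $R$ large. For $\rho\ge R-1$ all right-hand sides are absorbed, and the total expression under $\rd_v$ is nonnegative.

Divide by $\Lambda$ and integrate over $\{1\le u\le U,\ u+R'\le v\le V\}$, where $R'\in[R-1,R]$. The flux through $\{v=V\}$ has a good sign, so we may let $V\to\infty$. On $\{\rho=R'\}$ the terms under $\rd_u$ have a good sign, and those under $\rd_v$ are at most
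\[
C_R\,\bar u^{2\gamma}\big(\Lambda\psi^2+X^2+|\rd_u\psi|^2\big).
\]
Their average over $R'$ is $\ls\bar u^{2\gamma}e^2$. On $C_1$ we have $f\ls T^C\rho^\mu$, so $\int_{C_1}(\Lambda^{-1}fY^2+FZ^2)\ls T^CD^2$. This proves \eqref{Xhigh}.
\end{proof}

\section{Energy and point-wise decay}

The radius $R$ is now fixed.

\subsection{A localized form of the black box estimates}

For an interval $I$ and for $T\ge R$, define
\[
M(I)^2=\int_Ie^2\,du+\sup_{u\in I}\Big(E^{\le R}[\phi](u)+\sup_{C_u\cap\{\rho\le R\}}\psi^2\Big),\qquad
\cH(u)=\int_{u+R}^{u+6T}\big(\rho^sX^2+\Lambda\rho^{-2}\psi^2\big)dv .
\]

\begin{lemma}\label{local}
We have $M([1,\infty))^2\ls\Gamma D^2$. For all $u\ge1$,
\[
M([u,u+2T])^2\ls\Gamma\big(e^2(u)+\cH(u)\big).
\]
\end{lemma}

\begin{proof}
If $|I|\ge1$, the last term in $M(I)^2$ is controlled by the other two. This follows from the one-dimensional Sobolev inequality, applied first along the lines of constant $\rho$ and then along $C_u$. So the first claim is a consequence of \eqref{BB}.

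For the second claim, let $\bar\psi$ be the mean of $\psi$ over $C_u\cap\{3T\le\rho\le6T\}$. Keep the data on $\underline C_u$. On $C_u$, replace $\psi$ by $\chi\psi+(1-\chi)\bar\psi$, where $\chi=\chi(\rho/T)$ equals $1$ for $\rho\le3T$ and $0$ for $\rho\ge6T$. By Poincar\'e's inequality and \eqref{hardy}, the new data satisfy $\tilde E_s\ls e^2(u)+\cH(u)$.

The new solution agrees with $\phi$ where $v\le u+3T$. This region contains $\Sigma_{u'}\cap\{\rho\le R\}$ for $u\le u'\le u+2T$. It remains to apply \eqref{BB} to the new solution.
\end{proof}

Let $I_j=[1+jT,\,1+(j+1)T]$ and $M_j=M(I_j)$. Averaging Lemma~\ref{local} over $u\in I_j$ gives
\begin{equation}\label{step}
M_{j+1}^2\ls\frac\Gamma T\int_{I_j}(e^2+\cH)\,du .
\end{equation}

\subsection{Decay of low spherical harmonics}

\begin{prop}\label{lowdecay}
Every low harmonic satisfies
\[
M([u,u+1])\ls Du^{-\gamma},\qquad\qquad|X|\ls D\rho^{\beta-1}v^{-\gamma}\quad\text{for }\rho\ge R.
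\]
In the borderline case, this holds with $D\log^{3/2}(1+u)$ in place of $D$.
\end{prop}

\begin{proof}
Suppose first that $\gamma>1$ and $s=1+\kappa$. Let $S_j=\sum_{i\le j}(j-i+1)^{-\gamma}M_i$, and fix $\rho\in[R,6T]$. The contribution of $u'\in I_i$ to \eqref{Xlow}, for $u\in I_j$, is a convolution with
\[
\rho^{\beta-1}(\tau+\rho)^{-\gamma},\qquad(j-i-1)_+T\le\tau\le(j-i+1)T .
\]
The $L^1$ norm of this kernel is $\ls\rho^{-\mu}(j-i+1)^{-\gamma}$. For $j-i\le1$ this uses $\gamma>1$. For $j-i\ge2$ it uses $\rho^{\beta-1}T^{1-\gamma}\ls\rho^{-\mu}$. By Young's inequality,
\[
\|X(u,u+\rho)\|_{L^2_u(I_j)}\ls C_TD(j+1)^{-\gamma}+\rho^{-\mu}S_j .
\]
By \eqref{hardy}, $\cH\ls e^2+\int_R^{6T}\rho^sX^2d\rho$. Since $s-2\mu=1-\gamma>-1$, \eqref{step} yields
\[
M_{j+1}\le CT^{-\frac{\gamma-1}2}S_j+C_TD(j+1)^{-\gamma}.
\]
Now $\sum_{i\le j}(j-i+1)^{-\gamma}(i+1)^{-\gamma}\ls(j+2)^{-\gamma}$. Fixing $T$ large, we obtain $M_j\ls D(j+1)^{-\gamma}$ by induction. Inserting this into \eqref{Xlow} gives the bound on $X$.

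In the borderline case $\gamma=1$, $\beta=\frac12$ and $s=0$. We use instead the intervals $I'_j=[2^j,2^{j+1}]$, and we set
\[
M'_j=M(I'_j),\qquad S'_j=D+\sum_{i\le j}2^{i/2}M'_i .
\]
In \eqref{Xlow}, apply the Cauchy--Schwarz inequality on $I'_i$ for $i\le j-2$, and Young's inequality for $i\ge j-1$. For large $j$ this gives
\[
\|X(u,u+\rho)\|_{L^2_u(I'_j)}\ls\rho^{-1/2}j\,2^{-j/2}S'_j .
\]
Lemma~\ref{local} with $T=2^{j+1}$, averaged over $I'_j$, then gives $M'_{j+1}\ls j^{3/2}2^{-j}S'_j$. Hence $S'_{j+1}\le(1+Cj^{3/2}2^{-j/2})S'_j$, and so $S'_j\ls D$.

It follows that $\int_1^\infty e\ls D$ and $M'_j\ls D(1+j)^{3/2}2^{-j}$. In \eqref{Xlow} we use the first bound for $u'\le v/2$. For $v/2\le u'\le u$ we use the second, with the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Decay of high spherical harmonics}

\begin{prop}\label{highdecay}
Every high harmonic satisfies
\[
M([u,u+1])\ls\Gamma^CDu^{-\gamma},\qquad\int_{C_u\cap\{\rho\ge R\}}u^\mu v^{\mu+2\beta}\rho^{1-2\beta}X^2\,dv\ls\Gamma^CD^2 .
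\]
\end{prop}

\begin{proof}
By \eqref{sizef} and $s\le1+\kappa$, the spacetime integral in \eqref{Xhigh} controls $T^{-\kappa-m_0}\int_1^U\bar u^{2\gamma}\cH\,du$. Let $\varpi_j=((j+J)T)^{2\gamma}$. It is comparable to $\bar u^{2\gamma}$ on $I_j$ and on the adjacent intervals. By \eqref{step} and \eqref{Xhigh}, for every $j_*$,
\[
\sum_{j=1}^{j_*+1}\varpi_jM_j^2\le C\,\Gamma\,T^{\kappa+m_0-1}\Big(T^CD^2+\sum_{j=0}^{j_*}\varpi_jM_j^2\Big).
\]
Since $m_0<1-\kappa$, we can choose $T\approx\Gamma^{1/(1-\kappa-m_0)}$ so that the prefactor is at most $\frac12$. Together with $M_0^2\ls\Gamma D^2$, this gives $\sum_j\varpi_jM_j^2\ls\Gamma^CD^2$. The first claim follows. The second follows from \eqref{Xhigh} and \eqref{sizef}.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{main}}

For every harmonic we have
\[
\int_{u+R}^v|X|\,dv'\ls\Gamma^CD\,\Phi(u,v),\qquad\int_{u+R}^\infty X^2\,dv\ls\Gamma^CD^2\cE(u),
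\]
with the logarithmic modification in the borderline case. For low harmonics, integrate the bound of Proposition~\ref{lowdecay} and use $\int_1^\infty\rho^{2\beta-2}(u+\rho)^{-2\gamma}d\rho\approx\cE(u)$. For high harmonics, use Proposition~\ref{highdecay}, the Cauchy--Schwarz inequality, and
\[
\int_0^\rho u^{-\mu}(u+\rho')^{-\mu-2\beta}\rho'^{\,2\beta-1}d\rho'\ls\Phi^2,\qquad\sup_{\rho\ge1}u^{-\mu}v^{-\mu-2\beta}\rho^{2\beta-1}\ls\cE(u).
\]
The bounds on $M([u,u+1])$ cover the region $\rho\le R$, since $u^{-\gamma}\ls\Phi$ for $\rho\geq R_0$ and $u^{-2\gamma}\ls\cE(u)$. Using \eqref{hardy}, we conclude that
\[
|\psi|\ls\Gamma^CD\,\Phi,\qquad E[\phi](u)\ls(1+\Lambda)\Gamma^CD^2\cE(u).
\]
Summing over harmonics and using $H^2(\mathbb S^2)\subset L^\infty(\mathbb S^2)$ proves \eqref{energy} and \eqref{pointwise}. If $k=0$ then $\Gamma=1$, which gives the stated values of $N$. Each harmonic has a limit as $v\to\infty$ and the series converges uniformly, so $\psi_{\mathcal I}$ exists. \qed

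\medskip
Theorem~\ref{potential}(i) is the case $\kappa=0$, where $\beta=\mu=\frac12(1+\sqrt{1-4A})$. We take $A$ slightly larger than $|\ep|$, or $A=|\ep|$ when $W_0=O(r^{-\delta_0})$.

\section{Minkowski spacetime and sharpness}

In this section $r=\rho$, $t=u+v$, $h=1$, $b=0$, $a=V_2-V_0$ and $c=-V_2$. Double integrals are over the future of $\Sigma_{u_1}$, with measure $du\,dv$. We use the classical energy and Morawetz estimate: for $\sigma_0>1$,
\begin{equation}\label{classical}
\sup_{u\ge u_1}E[\phi](u)+\iint\frac{(1+\Lambda)\phi^2+r^2|\rd_u\phi|^2+r^2|\rd_v\phi|^2}{(1+r)^{\sigma_0}}\ls E[\phi](u_1)+\|\Box\phi\|_*^2 .
\end{equation}
Here $\|\cdot\|_*$ may be either $\|(1+r)^{\sigma_0/2}\,\cdot\,\|_{L^2_tL^2_x}$ or $\|\cdot\|_{L^1_tL^2_x}$, over the same region. The estimate comes from Hardy's inequality and the multipliers $\rd_t$ and $(1-(1+r)^{1-\sigma_0})(\rd_r+r^{-1})$; compare \cite{Mor68,DR}. The boundedness and integrated decay hypotheses of \cite{VdM} follow once the left-hand side is bounded by $CE[\phi](u_1)$.

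\subsection{Proof of Theorem~\ref{mink}}

(i) With $Z=rX$, multiplying \eqref{psi} by $2r^{\kappa-1}X$ gives
\[
\rd_u(r^{1+\kappa}X^2)+\rd_v\big((\Lambda+A)r^{\kappa-1}\psi^2\big)+r^{\kappa-2}\Big[(1+\kappa-2c)Z^2-2(a+A)Z\psi+(1-\kappa)(\Lambda+A)\psi^2\Big]=0 .
\]
The bracket is at least $(1-\kappa)(Z^2+A\psi^2)-4A|Z\psi|$. This is positive definite because $4A<(1-\kappa)^2$.

Integrate over the future of $\Sigma_{u_1}$. There is no contribution from $r=0$. The contribution of $\underline C_{u_1}$ is $\ls E[\phi](u_1)$ by Hardy's inequality. Thus
\[
\iint r^{\kappa-2}(Z^2+\psi^2)\ls\tilde E_{1+\kappa}[\phi](u_1).
\]
Since $\Box\phi=-r^{-3}(a\psi+cZ)$ vanishes for $r\le1$, the left-hand side controls $\|(1+r)\Box\phi\|^2_{L^2L^2}$. Now apply \eqref{classical} with $\sigma_0=2$.

\medskip
(ii) Take $a=A\chi(r)$ and $c=\kappa\chi(r)$, where $0\le\chi\le1$, $\chi=0$ for $r\le1$, and $\chi=1$ for $r\ge2$. On the cone $u=1$ take spherically symmetric data with $X\ge0$ supported in $3\le v\le4$ and $\int X\,dv=1$.

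Since $\psi=\int_u^vX$ and $a,c\ge0$, the function $X$ is nonnegative and nondecreasing in $u$. So $\psi\ge1$ for $u\le2$, $v\ge4$. Consequently $X\ge Av^{-2}$ for $u\ge2$, $v\ge4$.

Let
\[
\underline\Phi=\Phi-M\Phi^\sharp=(1+Mu^{-\delta}-M\varepsilon n^{-\delta})\Phi,\qquad M=2^{1+\delta}/\varepsilon .
\]
By \eqref{strict}, $\cL\underline\Phi\le0$. Choose $u_*\ge2$ with $Mu_*^{-\delta}\le1$. Then $\underline\Phi\le0$ on $\{r=2,\ u\ge u_*\}$. On $\{u=u_*,\ r\ge2\}$ we have $\rd_v\underline\Phi\le2\rd_v\Phi\le CX$ for a large $C$.

In $\{u\ge u_*,\ r\ge2\}$, the function $\Delta=CX-\rd_v\underline\Phi$ therefore satisfies
\[
r^2\rd_u\Delta\ge\kappa r\Delta+A\int_{u+2}^v\Delta\,dv',\qquad\Delta(u_*,\cdot)\ge0 .
\]
By Gr\"onwall's inequality $\Delta\ge0$, and hence $C\psi\ge\underline\Phi$. For large $n$ this gives $X\gtrsim\rd_v\Phi$ and $\psi\gtrsim\Phi$. Finally $E[\phi](u)\gtrsim\int_{C_u}X^2\gtrsim\cE(u)$ for large $u$.

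\medskip
(iii) We have $A>(1-\kappa)^2/4$, the best constant in Hardy's inequality with weight $r^\kappa$. So there is $\varphi_0\in C_c^\infty(2,L)$, for some $L$, with $\int r^\kappa\varphi_0'^2<A\int r^{\kappa-2}\varphi_0^2$. Let $\chi\in C_c^\infty(1,L+1)$ take values in $[0,1]$ and equal $1$ on $[2,L]$. Set
\[
P(r)=\exp\Big(-\tau r+\int_0^r\frac{\kappa\chi}{r'}\,dr'\Big).
\]
For small $\tau>0$, the lowest eigenvalue $A'$ of
\[
-(P\varphi')'=A'P\chi r^{-2}\varphi,\qquad\varphi(0)=\varphi'(L+1)=0,
\]
lies in $(0,A)$. Extend the eigenfunction by a constant. Then $\psi=e^{\tau u}\varphi(r)$ is a spherically symmetric solution for $a=A'\chi$ and $c=\kappa\chi$. \qed

\subsection{Proof of Theorem~\ref{potential}(ii)}

\emph{A self-similar solution.} Let $\sigma=1-\eta/2\in(-\frac12,1)$. In this subsection $x=u/v$. For $a=a(x)$, the function $\psi_*=u^{-\sigma}\varphi(x)$ solves $r^2\rd_u\rd_v\psi_*=a\psi_*$ if and only if
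\begin{equation}\label{SL}
-(x^{1-\sigma}\varphi')'=a\,x^{-\sigma}(1-x)^{-2}\varphi .
\end{equation}
For the test function $\varphi=(1-x)^z$ with $z>\frac12$, Euler's Beta integral gives
\[
\frac{\int_0^1x^{1-\sigma}\varphi'^2\,dx}{\int_0^1x^{-\sigma}(1-x)^{-2}\varphi^2\,dx}=\frac{z^2(1-\sigma)}{2z-\sigma}.
\]
If $|\ep|\le\frac14$, the condition $\eta<\eta_*(\ep)$ means that $\sigma>\frac12$ and $\sigma(1-\sigma)<|\ep|$. We then take $z=\sigma$. If $|\ep|>\frac14$, we take $z$ close to $\frac12$, so that the quotient is close to $\frac14$. In both cases the quotient is less than $\min(|\ep|,1)$.

This remains true after inserting in the denominator a cutoff $\chi\in C_c^\infty(0,1)$ that equals $1$ on a sufficiently large interval. We choose $0\le\chi\le1$, with derivative at most $1$ in absolute value in the variable $\log\frac{1-x}x=\log\frac ru$. Let $\operatorname{supp}\chi\subset(x_0,1-x_0)$.

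Consider \eqref{SL} on $[x_0,1]$, with $a=A'\chi$ and $\varphi'(x_0)=\varphi(1)=0$. Its lowest eigenvalue satisfies $0<A'<\min(|\ep|,1)$, and its eigenfunction is positive on $[x_0,1)$. Normalize it by $\varphi(x_0)=1$ and extend it by $1$ to $[0,x_0]$.

The function $w_0=-A'\chi/\ep$ satisfies the stated bounds. Near $r=0$, $\psi_*$ is a multiple of $\int_u^v\tau^{-\sigma-1}d\tau$, so $\phi_*=\psi_*/r$ is smooth. For $v\ge u/x_0$ we have $\psi_*=u^{-\sigma}$. Hence $\psi_{\mathcal I}=u^{-\sigma}$, and
\[
E[\phi_*](u)\gtrsim\int_{C_u}\phi_*^2\gtrsim u^{-1-2\sigma}=u^{-3+\eta}.
\]

\emph{Reduction of the hypotheses to one estimate.} The potential is supported in $\cK=\{x_0\le u/v\le1-x_0\}$, where $u\approx v\approx r$. We claim that every solution satisfies
\begin{equation}\label{cone}
\iint_\cK v^{-3}\psi^2\ls E[\phi](u_1).
\end{equation}
Assume this, and write $\phi=\phi^{\rm free}+\sum_j\phi_j$. Here $\phi^{\rm free}$ is the free wave with the same data. The term $\phi_j$ has zero data and source $\one_{2^j\le v<2^{j+1}}\Box\phi$.

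By the strong Huygens principle, $\phi_j$ is supported in $x_02^j\le u\le2^{j+1}$. These supports have bounded overlap. By \eqref{classical} applied to each term, the left-hand side of \eqref{classical} for $\phi$ is at most a constant times
\[
E[\phi](u_1)+\sum_j\|\Box\phi_j\|^2_{L^1L^2}\ls E[\phi](u_1)+\iint_\cK v^{-3}\psi^2\ls E[\phi](u_1).
\]
This gives all the required hypotheses. It remains to prove \eqref{cone}.

\emph{The case $\ell\ge1$.} Multiply \eqref{psi} by $2X/(rv)$ and use $|a|\le1$. We obtain
\[
\rd_u\Big(\frac rvX^2\Big)+\rd_v\Big(\frac{\Lambda\psi^2}{rv}\Big)+\frac{\Lambda-1}{r^2v}\psi^2\le0 .
\]
Integrating as in the proof of Theorem~\ref{mink}(i) gives \eqref{cone}.

\emph{The case $\ell=0$.} We have
\[
\psi=\int_u^vX_0(v')\,dv'+\cT\psi,\qquad\cT\psi(u,v)=\iint_{u'\le u\le v'\le v}ar^{-2}\psi .
\]
The first term is the free wave with the same data, and $\|X_0\|^2_{L^2}\ls E[\phi](u_1)$. The operator $\cT$ preserves positivity, and
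\begin{equation}\label{volterra}
|\cT\psi|(u,v)\ls\int_{u_1}^u\sup_{v':\,(u',v')\in\cK}|\psi|\;\frac{du'}{u'} .
\end{equation}
Moreover $\psi_*\ge\cT\psi_*$, because $\psi_*$ equals the same integral taken over all $u'>0$.

Let $X_j$ be the restriction of $X_0$ to $[2^j,2^{j+1})$, let $\psi_j$ solve the integral equation with $X_j$ in place of $X_0$, and let $d_j=2^{j/2}\|X_j\|_{L^2}$. Then $\psi_j=0$ for $v\le2^j$, so $\psi_j$ vanishes on $\cK\cap\{u\le x_02^j\}$. By \eqref{volterra} and Gr\"onwall's inequality, $|\psi_j|\ls d_j$ on $\cK\cap\{u\le2^{j+1}\}$. On that set, therefore,
\begin{equation}\label{dom}
|\psi_j|\le Cd_j2^{j\sigma}\psi_* .
\end{equation}
For $u\ge2^{j+1}$ we have $\psi_j=\cT\psi_j$. So $\Delta=(|\psi_j|-Cd_j2^{j\sigma}\psi_*)_+$ satisfies $\Delta\le\cT\Delta$ on $\cK$. By \eqref{volterra} it vanishes there, and \eqref{dom} holds on all of $\cK$. Summing in $j$,
\[
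\Big(\iint_{\cK\cap\{2^i\le v<2^{i+1}\}}v^{-3}\psi^2\Big)^{1/2}\ls\sum_{j\le i}2^{-(i-j)(\sigma+\frac12)}\|X_j\|_{L^2}.
\]
Since $\sigma>-\frac12$, Young's inequality on $\ell^2$ gives \eqref{cone}. \qed

\begin{thebibliography}{VdM25}
\bibitem[AAG18]{AAG} Y. Angelopoulos, S. Aretakis and D. Gajic. A vector field approach to almost-sharp decay for the wave equation on spherically symmetric, stationary spacetimes. \emph{Ann. PDE} 4 (2018). arXiv:1612.01565.
\bibitem[BGM22]{BGM} D. Baskin, J. Gell-Redman and J. L. Marzuola. Price's law on Minkowski space in the presence of an inverse square potential. arXiv:2207.06513.
\bibitem[DR09]{DR} M. Dafermos and I. Rodnianski. A new physical-space approach to decay for the wave equation with applications to black hole spacetimes. arXiv:0910.4957.
\bibitem[Dat72]{Datko} R. Datko. Uniform asymptotic stability of evolutionary processes in a Banach space. \emph{SIAM J. Math. Anal.} 3 (1972).
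\bibitem[Gaj23]{Gaj} D. Gajic. Late-time asymptotics for geometric wave equations with inverse-square potentials. \emph{J. Funct. Anal.} 285 (2023). arXiv:2203.15838.
\bibitem[Gaj26]{Gaj26} D. Gajic. Charged scalar fields on Reissner--Nordstr\"om spacetimes I, II. arXiv:2603.28874 and arXiv:2603.28861.
\bibitem[GV24]{GV} D. Gajic and M. Van de Moortel. Late-time tails for scale-invariant wave equations with a potential and the near-horizon geometry of null infinity. arXiv:2401.13047.
\bibitem[Gau26]{Gau} O. Gautam. Late-time tails for linear waves on radially symmetric stationary spacetimes of two space dimensions. arXiv:2605.03220.
\bibitem[Hin23]{Hintz} P. Hintz. Linear waves on asymptotically flat spacetimes. I. arXiv:2302.14647.
\bibitem[Joh79]{John} F. John. Blow-up of solutions of nonlinear wave equations in three space dimensions. \emph{Manuscripta Math.} 28 (1979).
\bibitem[MTT12]{MTT} J. Metcalfe, D. Tataru and M. Tohaneanu. Price's law on nonstationary space-times. \emph{Adv. Math.} 230 (2012). arXiv:1104.5437.
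\bibitem[Mor66]{Mor66} C. S. Morawetz. Exponential decay of solutions of the wave equation. \emph{Comm. Pure Appl. Math.} 19 (1966).
\bibitem[Mor68]{Mor68} C. S. Morawetz. Time decay for the nonlinear Klein--Gordon equation. \emph{Proc. Roy. Soc. London A} 306 (1968).
\bibitem[Szp07]{Szpak} N. Szpak. Weighted-$L^\infty$ and pointwise space-time decay estimates for wave equations with potentials and initial data of low regularity. arXiv:0708.1185.
\bibitem[VdM22]{VdM22} M. Van de Moortel. Decay of weakly charged solutions for the spherically symmetric Maxwell-charged-scalar-field equations on a Reissner--Nordstr\"om exterior space-time. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022).
\bibitem[VdM25]{VdM} M. Van de Moortel. An extension of the $r^p$ method for wave equations with scale-critical potentials and first-order terms. \emph{Ann. Appl. Math.} 41 (2025), 112--154. arXiv:2505.13711.
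\end{thebibliography}

\end{document}
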